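\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\indent\sc Definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hol}{\mathfrak{hol}}
\newcommand{\suf}{\mathfrak{su}}
\newcommand{\sof}{\mathfrak{so}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
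\newcommand{\sss}{\mathfrak{s}}
\newcommand{\cS}{\mathcal{S}}

\title[Holonomy of 3-Sasakian homogeneous manifolds]{Holonomy of 3-Sasakian homogeneous manifolds\\ via broken geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Draper's theorem on the holonomy of the distinguished and the canonical connections of a 3-Sasakian homogeneous manifold $G/H$. Both connections are handled at once, and neither curvature nor symplectic triple systems are needed: every element of the holonomy group is exhibited as the parallel transport along a broken horizontal geodesic closed up by an arc in the fibre. This determines the group itself, a finite quotient of $H\times\SU(2)$, as well as its Lie algebra.
\end{abstract}

\section{Introduction}

The Riemannian holonomy of a 3-Sasakian manifold is as large as possible, so it carries no information on the structure \cite{BG}. Two metric connections with skew-torsion have been proposed as better tools. The \emph{canonical connection} $\nabla^c$ of Agricola and Dileo \cite{AD} has parallel torsion. The \emph{distinguished connection} $\nabla^\cS$ of Draper, Ortega and Palomo \cite{DOP} makes the Reeb vector fields parallel.

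Draper \cite{D} proved that, on a homogeneous manifold $G/H$, both have holonomy algebra $\hh\oplus\suf(2)$. Her proof starts from the Levi-Civita connection and adds the two torsions. It then complexifies, expresses the curvature operators through a symplectic triple system, and applies the homogeneous version of the Ambrose--Singer Theorem to each connection. The purpose of this note is to replace these steps with a direct look at parallel transport. We prove the following.

\begin{quote}
Let $M^{4n+3}=G/H$, $n\ge1$, be a simply-connected 3-Sasakian homogeneous manifold. Let $K=H\cdot\SU(2)\subset G$ be the stabilizer of the leaf of the Reeb foliation through the origin.
\begin{itemize}
\item The holonomy group of $\nabla^\cS$ is the image of $K$ acting by $\Ad$ on the horizontal space and trivially on the vertical space.
\item The holonomy group of $\nabla^c$ is the image of $K$ acting by $\Ad$ on both spaces.
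\end{itemize}
The two groups are isomorphic to one and the same finite quotient of $H\times\SU(2)$, and they are not conjugate in $\SO(4n+3)$. The holonomy group of the Levi-Civita connection is $\SO(4n+3)$.
\end{quote}

This contains the three holonomy theorems of \cite[Section~4]{D}; for $n=0$, see Remark~\ref{re_n0}. The introduction of \cite{D} words the result as an isomorphism with $H\times\SU(2)$. This has to be read as a local isomorphism, which is what is proved there, because the finite quotient is already nontrivial for the spheres (Remark~\ref{re_sphere}).

The idea is simple. Along a horizontal geodesic, parallel transport for either connection is just translation by an element of $G$. Since $G$ is simple, products of such translations give all of $G$. So one can arrive horizontally at the leaf through the origin having performed any prescribed element of $K$, and then return along the leaf. From 3-Sasakian geometry we only borrow the description of the spaces $G/H$ and of their metrics (Theorem~\ref{th_model}), which is also the starting point of \cite{D}.

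Several ingredients have precedents. Obtaining holonomy from products of transvections goes back to Cartan for symmetric spaces, and is classical for the canonical connection of a reductive space \cite{N}, \cite[Chapter~X]{KN}. Its infinitesimal form $\hol=[\mm,\mm]_\hh$ (see \cite[Section~2.3]{MS}) concerns connections with parallel torsion, and so does not cover $\nabla^\cS$. Holonomy along horizontal loops is studied in general in \cite{CGJK}. The Nomizu maps of our two connections appear in \cite[Sections~4.2 and~4.3]{D} and, for $\nabla^c$, in \cite[Section~4]{ADS}. We derive them again, without computing the Levi-Civita connection. What we add is the remark that the vanishing of these maps on horizontal vectors determines the holonomy groups by itself.

Section~\ref{se_back} proves two standard facts on homogeneous spaces. Section~\ref{se_3Sas} describes the manifolds and gives a single formula for the two connections. The holonomy groups are computed in Section~\ref{se_hol}.

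\section{Background on homogeneous spaces}\label{se_back}

Let $M=G/H$ carry an invariant metric $g$, and let $\g=\hh\oplus\mm$ with $\Ad(H)\mm\subset\mm$. Subscripts denote projections. We identify $\mm$ with the tangent space at $o=eH$. The translate of $v\in\mm$ by $a\in G$ is written $a\cdot v\in T_{aH}M$, so that $(ah)\cdot v=a\cdot\Ad(h)v$ for $h\in H$. If $a(t)$ is a curve in $G$, then $a^{-1}a'\in\g$ denotes its left-translated velocity, and the curve $a(t)H$ has velocity $a\cdot(a^{-1}a')_\mm$.

The first fact is the construction of invariant connections of Nomizu and Wang \cite{N,W}.

\begin{lemma}\label{le_nomizu}
Let $\Lambda\colon\g\to\sof(\mm,g)$ be linear and $\Ad(H)$-equivariant, with $\Lambda(A)=\ad A|_\mm$ for $A\in\hh$. There is an invariant metric connection $\nabla$ on $M$ such that
\begin{equation}\label{eq_cov}
\frac{\nabla}{dt}(a\cdot v)=a\cdot\big(v'+\Lambda(a^{-1}a')v\big)
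\end{equation}
for all curves $a(t)$ in $G$ and $v(t)$ in $\mm$. Its torsion at $o$ is
\begin{equation}\label{eq_tor}
T(x,y)=\Lambda(x)y-\Lambda(y)x-[x,y]_\mm,\qquad x,y\in\mm.
\end{equation}
\end{lemma}

\begin{proof}
A vector field along a curve in $M$ determines $(a,v)$ up to the change to $(ah,\Ad(h^{-1})v)$, where $h(t)\in H$. This change turns $a^{-1}a'$ into $\Ad(h^{-1})(a^{-1}a')+h^{-1}h'$, and $v'$ into $\Ad(h^{-1})v'-[h^{-1}h',\Ad(h^{-1})v]$. The two terms with $h^{-1}h'$ cancel in \eqref{eq_cov}, so its right-hand side is well defined. It clearly gives an invariant metric connection.

For the surface $\exp(sx)\exp(ty)H$ we have $\partial_t=a\cdot y$ and $\partial_s=a\cdot(\Ad(\exp(-ty))x)_\mm$, where $a=\exp(sx)\exp(ty)$. At $s=t=0$, Eq.~\eqref{eq_cov} gives $\nabla_s\partial_t=\Lambda(x)y$ and $\nabla_t\partial_s=[x,y]_\mm+\Lambda(y)x$. Their difference is $T(x,y)$.
\end{proof}

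The second fact provides the loops.

\begin{lemma}\label{le_gen}
Let $G$ be a connected Lie group with simple Lie algebra $\g=\kk\oplus\pp$, where $[\kk,\pp]\subset\pp$ and $\pp\neq0$. Then each element of $G$ is a finite product $\exp X_1\cdots\exp X_r$ with all $X_j\in\pp$.
\end{lemma}

\begin{proof}
These products form a subgroup $L$. The span of $\Ad(L)\pp$ is stable under $\Ad(\exp\pp)$. It is also stable under $\Ad(\exp\kk)$, since $\exp\kk$ normalizes $\pp$, and hence $L$. So this span is a nonzero ideal, and $\g$ has a basis $Z_1,\dots,Z_d$ contained in $\Ad(L)\pp$. The elements $\exp(t_1Z_1)\cdots\exp(t_dZ_d)$ lie in $L$ and fill a neighbourhood of $e$. Thus $L=G$.
\end{proof}

\section{3-Sasakian homogeneous manifolds}\label{se_3Sas}

\begin{definition}
A unit Killing field $\xi$ on $(M,g)$ is the Reeb field of a \emph{Sasakian structure} if $\eta=g(\xi,\cdot)$ and $\varphi=-\nabla^g\xi$ satisfy
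\begin{equation}\label{eq_sas}
(\nabla^g_X\varphi)Y=g(X,Y)\xi-\eta(Y)X,
\end{equation}
where $\nabla^g$ is the Levi-Civita connection. A \emph{3-Sasakian structure} consists of three such fields $\xi_1,\xi_2,\xi_3$, orthonormal and with $[\xi_i,\xi_j]=2\epsilon_{ijk}\xi_k$. It is \emph{homogeneous} if the isometries preserving each $\xi_i$ act transitively.
\end{definition}

The homogeneous examples were classified in \cite{BGM}, and their metrics were described in \cite{Bi,DOP}. We use the following uniform statement, see \cite[Theorem~1.1 and Section~5]{GRS}.

\begin{theorem}\label{th_model}
A simply-connected 3-Sasakian homogeneous manifold of dimension $4n+3$ is a quotient $G/H$ of compact connected Lie groups with these properties.
\begin{enumerate}
\item The Lie algebra $\g$ is simple and has a $\ZZ_2$-grading $\g=\kk\oplus\pp$. Its even part is a direct sum of ideals $\kk=\hh\oplus\sss$, with $\sss\cong\suf(2)$.
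\item Put $B=-\kappa/(8(n+2))$, for $\kappa$ the Killing form. Then $\hh$, $\sss$ and $\pp$ are $B$-orthogonal, and the metric on $\mm=\sss\oplus\pp$ is $g=2B|_\sss\oplus B|_\pp$.
\item The Reeb fields are the invariant extensions of a basis $\xi_1,\xi_2,\xi_3$ of $\sss$ with $[\xi_i,\xi_j]=2\epsilon_{ijk}\xi_k$.
\end{enumerate}
\end{theorem}

Thus $\sss$ is the vertical space and $\pp$ is the horizontal space, of dimension $4n$. The set $\exp\sss$ is the image of a homomorphism $\SU(2)\to G$, and it commutes with $H$. Hence
$$
K=H\exp\sss
$$
is a compact connected subgroup with Lie algebra $\kk$, finitely covered by $H\times\SU(2)$. It has two orthogonal representations on $\mm$,
\begin{equation}\label{eq_rho}
\rho^\cS(k)=\id_\sss\oplus\Ad(k)|_\pp,\qquad \rho^c(k)=\Ad(k)|_\sss\oplus\Ad(k)|_\pp.
\end{equation}
Both restrict on $H$ to the isotropy representation.

\begin{definition}[\cite{AD,DOP}]
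The \emph{canonical connection} $\nabla^c$ and the \emph{distinguished connection} $\nabla^\cS$ are the metric connections whose torsion tensors $g(T(\cdot,\cdot),\cdot)$ are, respectively,
$$
\omega^c=\sum_{i=1}^3\eta_i\wedge d\eta_i,\qquad
\omega^\cS=\omega^c+4\,\eta_1\wedge\eta_2\wedge\eta_3.
$$
\end{definition}

Here $d\eta(X,Y)=X\eta(Y)-Y\eta(X)-\eta([X,Y])$, and $(\eta\wedge d\eta)(X,Y,Z)$ is the cyclic sum of $\eta(X)\,d\eta(Y,Z)$.

\begin{proposition}\label{pr_lambda}
Let $(\nabla,\rho)$ be either $(\nabla^\cS,\rho^\cS)$ or $(\nabla^c,\rho^c)$. Then $\nabla$ is given by Eq.~\eqref{eq_cov} with
\begin{equation}\label{eq_lambda}
\Lambda(A+\xi+X)=d\rho(A-\xi),\qquad A\in\hh,\ \xi\in\sss,\ X\in\pp.
\end{equation}
\end{proposition}

\begin{proof}
The map \eqref{eq_lambda} satisfies the hypotheses of Lemma~\ref{le_nomizu}. A metric connection is determined by its torsion, so it suffices to compare torsions at $o$. Put $\varepsilon=0$ for $\rho^\cS$ and $\varepsilon=1$ for $\rho^c$. For $\xi,\xi'\in\sss$ and $X,Y\in\pp$, Eq.~\eqref{eq_tor} gives
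$$
T(X,Y)=-[X,Y]_\sss,\qquad T(\xi,X)=-2[\xi,X],\qquad T(\xi,\xi')=-(1+2\varepsilon)[\xi,\xi'].
$$
Consider the alternating form $\beta(x,y,z)=B([x,y],z)$, and let each of $x,y,z$ lie in $\sss$ or in $\pp$. As $g=2B|_\sss\oplus B|_\pp$, we get
\begin{equation}\label{eq_cases}
g(T(x,y),z)=\begin{cases}
-2\beta(x,y,z)&\text{if exactly one entry is in }\sss,\\
-(2+4\varepsilon)\beta(x,y,z)&\text{if all three are in }\sss,\\
0&\text{otherwise.}
\end{cases}
\end{equation}

On the other hand, $\eta_i$ pulls back to the left-invariant form $2B(\xi_i,\cdot)$ on $G$, so $d\eta_i=-2\beta(\xi_i,\cdot,\cdot)$ at $o$. Since $\sum_i\eta_i(x)\xi_i=x_\sss$,
$$
\omega^c(x,y,z)=-2\big(\beta(x_\sss,y,z)+\beta(x,y_\sss,z)+\beta(x,y,z_\sss)\big).
$$
This is \eqref{eq_cases} for $\varepsilon=1$, because $\beta(\sss,\sss,\pp)=0$. Finally, $\beta(\xi_1,\xi_2,\xi_3)=2B(\xi_3,\xi_3)=1$, so adding $4\,\eta_1\wedge\eta_2\wedge\eta_3$ gives \eqref{eq_cases} for $\varepsilon=0$.
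\end{proof}

For $\rho=\rho^\cS$, each $\Lambda(z)$ annihilates $\sss$, so the Reeb fields are parallel by \eqref{eq_cov}. Hence our $\nabla^\cS$ is also the connection singled out in \cite{D}, namely the only invariant one with skew-torsion and parallel Reeb fields.

\section{Parallel transport and holonomies}\label{se_hol}

We regard the holonomy group $\Hol(\nabla)$ at $o$ as a subgroup of the orthogonal group of $\mm$, and we denote its Lie algebra by $\hol(\nabla)$.

\subsection{The Levi-Civita connection}
This case is well known. As in \cite[Section~4.1]{D}, it rests on the Sasakian curvature identity. One Reeb field is enough, and homogeneity plays no role.

\begin{theorem}\label{th_LC}
A simply-connected Sasakian manifold $M$ has $\Hol(\nabla^g)=\SO(T_oM)$.
\end{theorem}

\begin{proof}
Write $(u\wedge v)w=g(u,w)v-g(v,w)u$. By \eqref{eq_sas},
$$
R^g(Y,Z)\xi=(\nabla^g_Z\varphi)Y-(\nabla^g_Y\varphi)Z=\eta(Z)Y-\eta(Y)Z.
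$$
The pair symmetry of $R^g$ turns this into $R^g(X,\xi)=\xi\wedge X$. Curvature operators belong to $\hol(\nabla^g)$, and $[\xi\wedge X,\xi\wedge Y]=X\wedge Y$ for $X,Y\perp\xi$. So $\hol(\nabla^g)=\sof(T_oM)$, and $M$ is orientable.
\end{proof}

\subsection{The distinguished and the canonical connections}
Let $M=G/H$ be as in Theorem~\ref{th_model}, with $n\ge1$.

\begin{theorem}\label{th_main}
$\Hol(\nabla^\cS)=\rho^\cS(K)$ and $\Hol(\nabla^c)=\rho^c(K)$.
\end{theorem}

\begin{proof}
Let $(\nabla,\rho)$ be either pair. The loops at $o$ are the curves $a(t)H$, where $a\colon[0,\ell]\to G$ is a piecewise smooth path from $e$ to some $h\in H$. By \eqref{eq_cov}, the parallel fields along such a loop are $a(t)\cdot u(t)v$, with $v\in\mm$ and
\begin{equation}\label{eq_ode}
u'=-\Lambda(a^{-1}a')\,u,\qquad u(0)=\id_\mm.
\end{equation}
So the parallel transport around the loop is $\rho(h)\,u(\ell)$.

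By \eqref{eq_lambda}, $\Lambda$ takes its values in the Lie algebra of the compact group $\rho(K)$. Hence the solution of \eqref{eq_ode} stays in $\rho(K)$, and $\Hol(\nabla)\subset\rho(K)$.

Conversely, take any element $h\exp\xi$ of $K$, with $h\in H$ and $\xi\in\sss$. By Lemma~\ref{le_gen}, there are $X_1,\dots,X_r\in\pp$ with
$$
h\exp(-\xi)=\exp X_1\cdots\exp X_r.
$$
Let $a\colon[0,r+1]\to G$ be the path from $e$ for which $a^{-1}a'$ equals $X_1,\dots,X_r,\xi$ on the successive unit intervals. It ends at $h$. Since $\Lambda(\pp)=0$, the solution $u$ is constant on $[0,r]$. On the last interval it satisfies $u'=d\rho(\xi)u$. Therefore $u(r+1)=\rho(\exp\xi)$, and the parallel transport around this loop is $\rho(h\exp\xi)$.
\end{proof}

\begin{corollary}\label{co_main}
Both holonomy groups are isomorphic to $K/(K\cap Z(G))$, where $Z(G)$ is the centre of $G$. This is a quotient of $H\times\SU(2)$ by a finite central subgroup, so that
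$$
\hol(\nabla^\cS)\cong\hol(\nabla^c)\cong\hh\oplus\suf(2).
$$
The two groups are not conjugate in $\mathrm{GL}(\mm)$.
\end{corollary}

\begin{proof}
An element of $K$ acting trivially on $\pp$ commutes with $\exp\pp$, so it is central in $G$ by Lemma~\ref{le_gen}. Thus both representations have kernel $K\cap Z(G)$, which is finite. The spaces of fixed vectors of the two groups are $\sss\oplus\pp^K$ and $\pp^K$, and their dimensions differ.
\end{proof}

\begin{remark}\label{re_sphere}
For $\mathbb S^{4n+3}=\Sp(n+1)/\Sp(n)$ we have $K=\Sp(n)\times\Sp(1)$, and the holonomy groups are isomorphic to $(\Sp(n)\times\Sp(1))/\{\pm1\}$. This group is not simply-connected, whereas $H\times\SU(2)$ is. So the finite quotient in Corollary~\ref{co_main} cannot be omitted.
\end{remark}

\begin{remark}\label{re_n0}
If $n=0$, then $M=G=K=\SU(2)$ and $\pp=0$. Proposition~\ref{pr_lambda} and the inclusion $\Hol(\nabla)\subset\rho(K)$ still hold. The connection $\nabla^\cS$, which \cite{D} only defines for $n\geq1$, has trivial holonomy, since $\rho^\cS$ is trivial. For $\nabla^c$, write $p=\exp x$, $q=\exp y$ and $(pq)^{-1}=\exp z$. The path with $a^{-1}a'$ successively equal to $x,y,z$ is closed, and by \eqref{eq_ode} its parallel transport is $\Ad(q^{-1}p^{-1}qp)$. Commutators generate $\SU(2)$, so $\Hol(\nabla^c)=\SO(3)$. Thus Theorem~\ref{th_main} is also true in dimension $3$.
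\end{remark}

The table summarizes the three cases for $n\ge1$.
\medskip

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c||c|c|c|}
 & holonomy group & dimension & vertical space $\sss$\\\hline\hline
$\nabla^g$ & $\SO(4n+3)$ & $(2n+1)(4n+3)$ & not preserved\\\hline
$\nabla^\cS$ & $\rho^\cS(K)$ & $\dim H+3$ & fixed pointwise\\\hline
$\nabla^c$ & $\rho^c(K)$ & $\dim H+3$ & rotated by $\SO(3)$\\\hline
\end{tabular}
\end{center}

\end{document}
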